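# A level-set proof of the T(1) criterion on Lipschitz spaces for non-doubling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of García-Cuerva and Gatto states that a Calderón–Zygmund operator associated to a measure of polynomial growth is bounded on Lip(α, μ) if and only if T1 = 0. We give a short proof whose tools are Fubini's theorem, the Cauchy–Schwarz inequality and geometric series. The idea is to slice the function along its level sets. Each slice is locally constant almost everywhere, so the off-support kernel formula applies to it directly. We also give an independent short proof of their characterization of Lip(α, μ) by mean oscillations.

## 1. Introduction

### The theorem

Let $\mu$ be a Radon measure on $\mathbb R^d$ such that, for some $n>0$,
$$\mu(B(x,r))\le C_0r^n\qquad\text{for all }x\text{ and all }r>0. \tag{1}$$
Functions are defined on $X=\operatorname{supp}\mu$. Balls are open and centred in $X$, so $0<\mu(B)<\infty$.

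A *Calderón–Zygmund operator* is a bounded linear operator $T$ on $L^2(\mu)$, with norm $\|T\|$, that has a measurable kernel $K$ satisfying
$$|K(x,z)|\le \frac{C_K}{|x-z|^{n}},\qquad
|K(x,z)-K(c,z)|\le \frac{C_K|x-c|^\varepsilon}{|c-z|^{n+\varepsilon}}\ \text{ if }|c-z|\ge2|x-c|, \tag{2}$$
and, for every compactly supported $u\in L^2(\mu)$,
$$Tu(x)=\int K(x,z)u(z)\,d\mu(z)\qquad\text{for a.e. }x\notin\operatorname{supp}u. \tag{3}$$

Let $0<\alpha<\varepsilon\le1$. The space $\mathrm{Lip}(\alpha,\mu)$ consists of the functions on $X$ with
$$[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}<\infty,$$
modulo constants. Functions that agree a.e. are identified, and we use the continuous representative. It is enough to verify the Hölder inequality outside a null set, because the complement of a null set is dense in $X$.

For such $f$ and a ball $B=B(c,r)$, put
$$T_Bf(x)=T(f\chi_{2B})(x)+\int_{X\setminus2B}\big(K(x,z)-K(c,z)\big)f(z)\,d\mu(z),\qquad x\in B.$$
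Then $Tf$ is the function, unique modulo constants, that differs from $T_Bf$ by a constant a.e. on each ball $B$. In particular, $T1=0$ means that each $T_B1$ is a.e. constant on $B$.

**Theorem A** ([1, Theorem 3.6]). *$T$ is bounded on $\mathrm{Lip}(\alpha,\mu)$ if and only if $T1=0$. In that case*
$$[Tf]\le\big(C+2^{(n+1)/2}\|T\|\big)[f].$$

Here and below, $C$ denotes constants depending only on $n,\alpha,\varepsilon,C_0,C_K$.

### Earlier proofs

I know of three approaches to results of this kind.

**Mean oscillations.** The argument of [1] first characterizes $\mathrm{Lip}(\alpha,\mu)$ by mean oscillations (Theorem B below). That step uses the differentiation theorem for Radon measures and the existence of arbitrarily small doubling balls at almost every point. The mean oscillation of $Tf$ is then split into three terms, which are estimated separately. This route also needs a compatibility estimate that is not written out in [1]; see Remark 1.

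**Principal values.** The journal version [2] and Gatto [3] estimate differences of singular integrals directly. Related results are due to Wittmann [4], Bramanti [5] and Lanza de Cristoforis [6]. This approach starts from an operator defined by its kernel and uses cancellation of that kernel. For example, [3, Theorem 3] assumes that the integrals of $K(x,\cdot)$ over annuli are uniformly bounded and that principal values exist.

Theorem A assumes neither. Its operator is not determined by $K$, since the identity has kernel $0$. Principal values may also fail to exist, as they do for the imaginary powers of the Laplacian.

**Distribution kernels.** For Lebesgue measure the result goes back to Lemarié [7] and Meyer [8]. Abstract operators are handled there by Meyer's commutation lemma, of which (8) below is a version. Its usual proof cuts off the distribution kernel smoothly near the diagonal. It then uses weak boundedness on bump functions to show that the diagonal part disappears in the limit.

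### What is new

The new step is the proof of the commutation identity (8). For the indicator of $\{f>t\}$, that identity is just hypothesis (3), and integration in $t$ gives it for $f$. The layer-cake formula is standard, but I do not know of an earlier use of it for this purpose.

This gives a pointwise estimate for the given operator $T$, under exactly the hypotheses of [1]. The proof of Theorem A therefore needs no mean-oscillation characterization, differentiation theorem, covering lemma, smooth cutoff or limit of truncated operators. The only other ingredient is the familiar passage to the first doubling dilate of a ball, as in Tolsa [9], which is proved in full in Lemma 2. The bound does not depend on $d$, and the proof works in every separable metric space (Remark 2).

Section 3 reproves the other theorem of [1], Theorem B, without differentiation or doubling balls. Sections 2 and 3 are independent, and neither uses a result from the references.

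## 2. Proof of Theorem A

### The usual kernel bounds

By (1), points have measure zero and
$$\int_{s\le|z-x|<2s}|z-x|^{-n}\,d\mu(z)\le2^nC_0\qquad(s>0).$$
Let $x\in B=B(c,r)$. Then $2B\subset B(x,3r)$, and $|x-z|\le2|c-z|$ for $z\notin 2B$. Using (2) and summing over dyadic annuli, we get
$$\int_{2B}|K(x,z)|\,|x-z|^\alpha\,d\mu(z)\le C\sum_{j\ge0}(2^{-j}r)^\alpha\le Cr^\alpha \tag{4}$$
and, for $\gamma=0$ or $\gamma=\alpha$,
$$\int_{X\setminus2B}|K(x,z)-K(c,z)|\,|x-z|^\gamma\,d\mu(z)\le Cr^\varepsilon\sum_{j\ge1}(2^jr)^{\gamma-\varepsilon}\le Cr^\gamma. \tag{5}$$

In particular, the integral defining $T_Bf$ converges absolutely. If $U$ is a ball with centre $c'$ such that $B\subset U$ and $2B\subset2U$, then (3), applied to $f\chi_{2U\setminus2B}$, gives a.e. on $B$
$$T_Uf-T_Bf=\int_{2U\setminus2B}K(c,z)f(z)\,d\mu(z)+\int_{X\setminus2U}\big(K(c,z)-K(c',z)\big)f(z)\,d\mu(z). \tag{6}$$
The right side is a constant. Exhausting $X$ by concentric balls shows that $Tf$ is well defined.

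### Slicing along level sets

The first lemma does not assume $T1=0$.

**Lemma 1.** *If $[f]<\infty$ and $B$ has radius $r$, then*
$$|T_Bf-f\,T_B1|\le C[f]\,r^\alpha\qquad\text{a.e. on }B. \tag{7}$$

*Proof.* Write $V=2B$. We claim that for a.e. $x\in B$,
$$T(f\chi_V)(x)-f(x)\,T\chi_V(x)=\int_VK(x,z)\big(f(z)-f(x)\big)\,d\mu(z). \tag{8}$$
Both sides are linear in $f$ and vanish for constants. So we may assume that $f$ is real and that $0\le f\le M$ on $V$. Put $e_t=\chi_{\{f>t\}}$. For $x,z\in V$,
$$\int_0^Me_t(x)\,dt=f(x),\qquad \int_0^M|e_t(z)-e_t(x)|\,dt=|f(z)-f(x)|. \tag{9}$$

Since $f$ is continuous, $e_t\chi_V$ is supported in $\{f\ge t\}$, and $(e_t-1)\chi_V$ is supported in $\{f\le t\}$. Apply (3) to the first function where $f(x)<t$, and to the second where $f(x)>t$. In both cases the result is (8) with $e_t$ in place of $f$. The set $B\cap\{f=t\}$ is null for all but countably many $t$. Apart from those $t$, therefore, (8) holds for $e_t$ a.e. on $B$.

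It remains to integrate in $t$. Let $E\subset B$ be measurable and put $w=\overline{T^*\chi_E}$, so that $\int_ETu\,d\mu=\int uw\,d\mu$ for all $u\in L^2(\mu)$. For a.e. $t$ we have shown that
$$\int_Ve_t\,w\,d\mu-\int_Ee_t\,T\chi_V\,d\mu=\int_E\int_VK(x,z)\big(e_t(z)-e_t(x)\big)\,d\mu(z)\,d\mu(x).$$
Integrate over $0<t<M$. Fubini's theorem applies on the left because $w$ and $T\chi_V$ are integrable on $V$. It applies on the right because, by (9) and (4), the triple integral of the absolute value is at most $C[f]r^\alpha\mu(E)$. The effect is to replace $e_t$ by $f$. Thus the two sides of (8) have the same integral over every $E$, which proves (8).

Finally, $T_Bf(x)-f(x)T_B1(x)$ is the left side of (8) plus
$$\int_{X\setminus 2B}\big(K(x,z)-K(c,z)\big)\big(f(z)-f(x)\big)\,d\mu(z).$$
So (7) follows from (8), (4) and (5). ∎

### Bounding a constant

**Lemma 2.** *Suppose that $T1=0$, and let $\tau_B$ be the constant value of $T_B1$ on $B$. Then*
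$$|\tau_B|\le C+2^{(n+1)/2}\|T\|.$$

*Proof.* Let $B=B(c,r)$ and $\theta_j=\mu(2^jB)/(2^jr)^n$. Since $0<\theta_j\le C_0$, there is a least $k\ge0$ with $\theta_{k+1}\le2\theta_k$. Put $U=2^kB$. The choice of $k$ gives
$$\mu(2U)\le2^{n+1}\mu(U),\qquad \theta_j\le2^{j-k}C_0\quad(0\le j\le k+1).$$
By (5) with $\gamma=0$, we have $|\tau_U|\le C+|T\chi_{2U}|$ a.e. on $U$. Averaging over $U$ and using Cauchy–Schwarz,
$$|\tau_U|\le C+\|T\|\Big(\frac{\mu(2U)}{\mu(U)}\Big)^{1/2}\le C+2^{(n+1)/2}\|T\|.$$
By (6) with $f=1$ and $c'=c$,
$$|\tau_U-\tau_B|\le\int_{2U\setminus2B}|K(c,z)|\,d\mu(z)\le2^nC_K\sum_{j=2}^{k+1}\theta_j\le2^{n+2}C_KC_0.\qquad∎$$

### Conclusion

If $T$ is bounded on $\mathrm{Lip}(\alpha,\mu)$, then $[1]=0$ forces $[T1]=0$, that is, $T1=0$.

Conversely, suppose that $T1=0$, and let $g$ represent $Tf$. By Lemma 1, each ball $B$ of radius $r$ contains a null set $N_B$ such that
$$|g(x)-g(y)|=|T_Bf(x)-T_Bf(y)|\le|\tau_B|\,|f(x)-f(y)|+C[f]\,r^\alpha$$
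for all $x,y\in B\setminus N_B$.

Discard the sets $N_B$ for the countably many balls with rational radius and centre in a fixed countable dense subset of $X$. Any two distinct remaining points $x,y\in X$ lie in one of these balls with $r\le2|x-y|$. Lemma 2 now gives
$$|g(x)-g(y)|\le\big(C+2^{(n+1)/2}\|T\|\big)[f]\,|x-y|^\alpha .$$
This proves Theorem A. ∎

## 3. The characterization by mean oscillations

In this section $\mu$ is any Radon measure on $\mathbb R^d$ and $\alpha>0$. As observed in [2], condition (1) is not needed. Write $m_Bf$ for the $\mu$-average of $f$ on $B$. Call a pair of balls $B\subset U$ *admissible* if their radii satisfy $r_U\le2r_B$.

**Theorem B** ([1, Theorem 2.3]). *Let $f\in L^1_{\rm loc}(\mu)$ and $1\le p\le\infty$. The following are equivalent, and the best constants are comparable up to factors depending only on $\alpha$.*

**(I)** *There are numbers $f_B$, one for each ball, such that for all balls and all admissible pairs,*
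$$\int_B|f-f_B|\,d\mu\le C_1r_B^\alpha\,\mu(2B),\qquad |f_B-f_U|\le C_1r_B^\alpha .$$

**(II)** *$|f(x)-f(y)|\le C_2|x-y|^\alpha$ for a.e. $x$ and $y$.*

**(III)** *For all balls and all admissible pairs,*
$$\|f-m_Bf\|_{L^p(B,\,\mu/\mu(B))}\le C_3r_B^\alpha,\qquad |m_Bf-m_Uf|\le C_3r_B^\alpha .$$

*Proof.* Averaging (II) gives (III) with $C_3=4^\alpha C_2$. By Hölder's inequality, (III) gives (I) with $f_B=m_Bf$ and $C_1=C_3$.

Assume (I). We first build a Hölder function from the numbers $f_B$ alone, by the classical telescoping argument of Campanato [10]. For $x\in X$ and $0<s\le r$, repeatedly halving the radius gives
$$|f_{B(x,s)}-f_{B(x,r)}|\le C_1\sum_{j\ge0}(2^{-j}r)^\alpha=\frac{C_1r^\alpha}{1-2^{-\alpha}}.$$
Hence $g(x)=\lim_{s\to0}f_{B(x,s)}$ exists for every $x\in X$. If $x$ lies in a ball $B$ of radius $r$, then the pair $B\subset B(x,2r)$ is admissible. Therefore
$$|g(x)-f_B|\le AC_1r^\alpha\quad(x\in B\cap X),\qquad A=1+\frac{2^\alpha}{1-2^{-\alpha}}. \tag{10}$$
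Taking $B=B(x,2|x-y|)$ shows that $[g]\le2^{1+\alpha}AC_1$.

It remains to show that $f=g$ a.e. By (I) and (10), every ball $B$ of radius $r$ satisfies
$$\int_B|f-g|\,d\mu\le(1+A)C_1r^\alpha\mu(2B).$$
Fix a ball $W$ and let $r<r_W/2$. The balls $B_i$ of radius $r$ centred at a maximal $r$-separated subset of $W\cap X$ cover $W\cap X$. Their doubles lie in $2W$. The balls $\frac12B_i$ are disjoint, so comparing volumes shows that no point lies in more than $5^d$ of the doubles. Summing over $i$,
$$\int_W|f-g|\,d\mu\le5^d(1+A)C_1r^\alpha\mu(2W).$$
Letting $r\to0$ gives $f=g$ a.e. on $W$. Since $W$ is arbitrary, (II) holds with $C_2=2^{1+\alpha}AC_1$. ∎

## 4. Remarks

**Remark 1 (Lemma 2 is not an extra cost of this method).** Condition (I) requires one number for each ball. In the proof of [1, Theorem 3.6], the number attached to $B$ is chosen after an admissible pair $B\subset U$ has been fixed. If $g$ represents $Tf$ and $g=T_U(f-m_{2U}f)+c_U$ on $U$, that number is
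$$\frac1{\mu(2B)}\int_Bg\,d\mu+\Big(1-\frac{\mu(B)}{\mu(2B)}\Big)c_U,$$
which depends on $U$. To verify (I), one must still compare $c_U$ and $c_{U'}$ for different choices of the larger ball. Their difference contains the term $(m_{2U}f-m_{2U'}f)\,\tau_U$, and Lemma 2 is what controls it.

Similarly, (6) and Lemma 2 show that the integrals of $K(c,\cdot)$ over annuli centred at $c$ are uniformly bounded. This is the cancellation condition that [3, Theorem 3] takes as a hypothesis.

**Remark 2 (metric spaces).** The only geometric facts used in Section 2 are the triangle inequality and separability. So Theorem A holds, with the same proof and constant, for a Borel measure satisfying (1) on any separable metric space, with (3) assumed for functions of bounded support.

Theorem B fails in that generality, so the route of [1] is unavailable there. Take $X=\prod_{k\ge1}\{1,\dots,2^k\}$ with the product of the uniform probability measures. Let the distance between two distinct points be $2^{-k}$, where $k$ is the first index at which they differ. A ball of radius $r\in(2^{-k-1},2^{-k}]$ is obtained by fixing the first $k$ coordinates. Hence every ball satisfies
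$$\mu(B)\le\frac{\mu(B)}{\mu(2B)}\le\min(1,2r)\le(2r)^\alpha\qquad(0<\alpha\le1).$$
Thus (1) holds with $n=1$, while every bounded measurable function satisfies (I) with $f_B=0$.
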